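\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\bfe}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\blk}{\llbracket 1,W\rrbracket}
\newcommand{\tnorm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{Random band matrices in the delocalized phase:\\
A short proof of the generalized resolvent estimate}
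\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an $N\times N$ random band matrix of band width $W$, and let $Z$ be a diagonal matrix whose imaginary part may vanish outside one block of size $W$. Bourgade, Yang, Yau and Yin proved a sharp local law for $(H-Z)^{-1}$ when $W\gg N^{3/4}$, using a graphical fluctuation averaging theorem established in a separate paper. We give a short, self-contained proof of their theorem in its strong form, for general entry distributions. We switch on the entries of $H$ at random while $Z$ follows a characteristic, and apply Gronwall's inequality to the expectation of one function of the resolvent. The proof needs no fluctuation averaging theorem, no hierarchy of resolvent loops and no comparison with a Gaussian ensemble.
\end{abstract}

\tableofcontents

\section{The model and the results}

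\subsection{The model}

Matrices are indexed by the discrete circle $\Z_N$, with periodic distance $|a-b|$. We take $1\le W\le N$, write $\blk=\{1,\dots,W\}$ and $\|A\|_{\max}=\max_{a,b}|A_{ab}|$, and identify a diagonal matrix with the vector of its diagonal entries. Every statement is meant for large $N$.

\begin{definition}[Band matrix]\label{def:band}
A band matrix of width $W$ is a real symmetric matrix $H$ whose entries $(H_{ab})_{a\le b}$ are independent and centered, and whose variances $s_{ab}=\E H_{ab}^2$ and moments obey
\begin{equation}\label{band}
\frac{c_s}{W}\one_{|a-b|\le W}\le s_{ab}\le \frac{C_s}{W}\one_{|a-b|\le C_sW},
\qquad (\E|H_{ab}|^p)^{1/p}\le\mu_p\,s_{ab}^{1/2}\quad(p\in\mathbb N),
\end{equation}
with positive constants $c_s,C_s,\mu_p$. We put $S=(s_{ab})$.
\end{definition}

Fix constants $\kappa,\delta>0$. We consider a real energy $e$ and a deterministic diagonal matrix $Z$, and assume that
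\begin{equation}\label{near}
|e|\le2-\kappa,\qquad \max_a|Z_a-e|\le N^{-\delta},\qquad 1-N^{-\delta}\le\sum_bs_{ab}\le1\quad(a\in\Z_N).
\end{equation}
The \emph{generalized resolvent} $(H-Z)^{-1}$ will be compared with the diagonal matrix $M$ that solves
\begin{equation}\label{dyson}
M_a^{-1}=-Z_a-\sum_bs_{ab}M_b .
\end{equation}
As in \cite{II}, the relevant solution is the one close to $m:=m_{\rm sc}(e+{\rm i}0^+)=(-e+{\rm i}\sqrt{4-e^2})/2$. It is provided by the next lemma, which we prove in Section \ref{sec:M}.

\begin{lemma}\label{lem:M}
Under \eqref{band} and \eqref{near}, there are constants $c,C>0$ such that \eqref{dyson} has exactly one solution with $\max_a|M_a-m|\le c$. This solution satisfies $\max_a|M_a-m|\le CN^{-\delta}$.
\end{lemma}

\subsection{The results}

\begin{theorem}[Local law]\label{thm}
Let $H$ be a band matrix and assume \eqref{near}. Suppose that for some $\eta>0$,
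\begin{equation}\label{hyp}
\im Z_a\ge\eta\one_{a\in\blk}\quad(a\in\Z_N),\qquad
\Phi:=\frac1{\sqrt{W\eta}}+\frac{N^{1/2}}W\le N^{-\delta}\,\frac WN .
\end{equation}
Then for all fixed $\tau,D>0$, with probability at least $1-N^{-D}$, the matrix $H-Z$ is invertible and
\begin{equation}\label{law}
\|(H-Z)^{-1}-M\|_{\max}<N^\tau\Phi .
\end{equation}
\end{theorem}

The main theorem of Bourgade, Yang, Yau and Yin is the following special case. In their notation, $(H-Z)^{-1}=G_\zeta^{\mathbf g}(z,e)$ and $M=M_\zeta^{\mathbf g}(z,e)$.

\begin{corollary}[Theorem 1.4 of \cite{II}, strong form]\label{cor}
Fix $0<\e^*\le\e_*/20$ and $|e|<2-\kappa$. Let $(s^0_{ab})$ be a symmetric, translation invariant profile with row sums one that obeys the variance bounds in \eqref{band}. Let $H$ have the independence and moment properties of Definition \ref{def:band}, with
\[
s_{ab}=s^0_{ab}-\frac{\zeta(1+\delta_{ab})}W\one_{a,b\in\blk},\qquad
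Z_a=g_a+z\one_{a\in\blk}+e\one_{a\notin\blk},\qquad \mathbf g\in\mathbb R^N .
\]
Assume that
\[
|\re z-e|\le N^{-\e_*+3\e^*},\quad N^{-\e_*}\le\im z\le N^{-\e^*},\quad
0\le\zeta\le N^{-\e_*+\e^*},\quad\|\mathbf g\|_\infty\le W^{-3/4},
\]
and that $\log_NW\ge\max\{\frac34+\e^*,\frac12+\e_*+\e^*\}$. Then for all fixed $\tau,D>0$, the bound \eqref{law} with $\eta=\im z$ holds with probability at least $1-N^{-D}$.
\end{corollary}

\begin{proof}
The profile $S$ obeys \eqref{band} with $c_s/2$ in place of $c_s$, its row sums lie in $[1-2\zeta,1]$, and $|Z_a-e|\le3N^{-\e^*}$. Moreover $\Phi\le2N^{-1/4}$ and $W/N\ge N^{-1/4+\e^*}$. So Theorem \ref{thm} applies with $\delta=\e^*/2$.
\end{proof}

This estimate is the input for the proof of delocalization and universality in \cite{I}, which needs an error of order ${\rm o}(W/N)$. Condition \eqref{hyp} asks for just this, with a factor $N^{-\delta}$ to spare. The proof in \cite{II} lowers the imaginary part outside the block by induction and iterates the $T$-equation of \cite{EKYY} at each level. It is complete in \cite{II} for $W\gg N^{6/7}$. The range $W\gg N^{3/4}$ requires in addition the graphical expansion of Yang and Yin \cite{III}. We know of no other proof.

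For the ordinary resolvent, dynamical methods have since gone further. Dubova and Yang \cite{DY} adapted the random characteristics of von Soosten and Warzel \cite{SW} to reach $W\gg N^{8/11}$, and Yau and Yin \cite{YY} reached $W\gg N^{1/2}$ through a hierarchy of resolvent loops. Both works treat Gaussian entries. Erd\H os and Riabov \cite{ER} obtained general entries and profiles by alternating the flow with Green function comparison. These results require a positive imaginary part at every site, so they do not contain Corollary \ref{cor}.

\subsection{Sketch of proof}

Let $H_t$ be obtained from $H$ by keeping each entry with probability $t$ and setting it to zero otherwise. The resolvent $G$ of $H_t$ at $Z_t=Z+(1-t)\diag(SM)$ equals $M$ at $t=0$ and $(H-Z)^{-1}$ at $t=1$. Expectations along this path obey It\^o's formula up to terms of order three and higher. With $\cL_{ab}=|G_{ab}|^2$, the matrix $T=S\cL$ approximately follows the solution of the Riccati equation $\dot\Theta=\Theta^2$. We track four quantities: $G-M$, $T-\Theta$, and a local average of each. Three observations close the estimates.

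First, we write $T^2-\Theta^2=\Theta(T-\Theta)+(T-\Theta)T$ and keep the random kernel $T$ as it is. Ward's identity bounds its row and column sums by $(1+{\rm o}(1))/(1-t)$. So there is no quadratic error term, and the local average of $T-\Theta$ grows at most like $\rho^2$, where $\rho=[W(1-t)]^{-1}$.

Second, this crude bound is needed only until $\rho$ reaches $\Phi$, at which point the remaining time is $(W\Phi)^{-1}$. From then on we replace Ward's identity by the bound $\sum_b\cL_{ab}\lesssim N\|T\|_{\max}\approx N\Phi^2$. The product of this rate and the remaining time is $N\Phi/W\ll1$, so nothing more changes before $t=1$. This is how we reach the real axis, and it is the source of the exponent $3/4$.

Third, $\Theta$ is essentially the Green's function of an electrical network grounded through $\blk$. The two terms of $\Phi^2\asymp(W\eta)^{-1}+N/W^2$ are the resistances of the contact and of the ring. This gives $\|\Theta\|_{\max}\lesssim\Phi^2$ without the expansion of $M$ and the use of Temple's inequality in \cite{II}.

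Several ingredients are borrowed. The Riccati flow is that of \cite{DY,YY}, and vector-valued characteristics appear in \cite{RE}. Averaged and entrywise quantities are tracked together in \cite{ER}. Long loops are avoided, in other settings, by Fan, Yang and Yin \cite{FYY} and by Lai and Yang \cite{LY}; the latter also bound them by norms of resolvent blocks. The Bernoulli flow of Henheik and Knowles \cite{HK} for Erd\H os--R\'enyi graphs likewise switches entries on along a characteristic, so that no comparison step is needed. Lemma \ref{lem:ito} is a case of the interpolation used by Knowles and Yin \cite{KY}.

\section{Tools for the proof of Theorem \ref{thm}}

We assume the hypotheses of Theorem \ref{thm} from now on. We write $A\lesssim B$ for $A\le CB$. Such constants, and the rates in ${\rm o}(\cdot)$, depend only on the constants in the hypotheses, on $\tau$ and $D$, and on fixed orders of derivatives and moments. For a matrix $A$, let $\|A\|$ be its operator norm, and let $\tnorm A$ be the largest $\ell^1$ norm of a row or a column. The latter norm is submultiplicative, and by Schur's test it bounds the norm of $A$ on every $\ell^p$. Note that $\tnorm S\le1$.

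\subsection{The flow}

For $0\le t<1$ and any real symmetric matrix $h$, put
\[
u:=1-t,\qquad (Z_t)_a:=Z_a+u\sum_bs_{ab}M_b,\qquad G\equiv G(t,h):=(h-Z_t)^{-1}.
\]
Then $G^\top=G$, and $G(0,0)=M$ by \eqref{dyson}. Lemma \ref{lem:M} gives $\im Z_t\ge(1-{\rm o}(1))\,u\im m$. Together with Ward's identity $\im G=G^*(\im Z_t)G$, this yields
\begin{equation}\label{ward}
\|G\|\lesssim\frac1u,\qquad\sum_a|G_{ab}|^2\le(1+{\rm o}(1))\frac{\im G_{bb}}{u\im m}.
\end{equation}
Define
\[
\cL_{ab}:=|G_{ab}|^2,\qquad T:=S\cL,\qquad\Theta\equiv\Theta(t):=S(|M|^{-2}-tS)^{-1}.
\]
Thus $\dot\Theta=\Theta^2$, and $T=\Theta$ at $(t,h)=(0,0)$. The next lemma is deterministic and is proved in Section \ref{sec:M}.

\begin{lemma}\label{lem:Theta}
Let $R:=\min\{N,Wu^{-1/2}\}$. For $0\le t<1$, the matrix $\Theta$ is well defined, its entries are nonnegative, and
\[
\tnorm\Theta\le\frac{1+{\rm o}(1)}u,\qquad
\|\Theta\|_{\max}\lesssim\min\Big\{\Phi^2,\frac1{Ru}\Big\},\qquad
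\max_x\sum_y(\Theta S)_{xy}^{1/2}\lesssim\sqrt{\frac Ru}\,\log N .
\]
\end{lemma}

Let $(H_t)_{ab}:=\chi_{ab}H_{ab}$, where the $\chi_{ab}=\chi_{ba}$ are Bernoulli variables of mean $t$, independent up to symmetry and independent of $H$. Let $\partial_{ab}$ be the derivative in the variable $h_{ab}=h_{ba}$, and set
\[
\cA:=\partial_t+\frac12\sum_{a\le b}s_{ab}\partial_{ab}^2 .
\]

\begin{lemma}[Interpolation formula]\label{lem:ito}
Let $f(t,h)$ be real and smooth for $t$ in an interval, with $f$ and each of its derivatives bounded. For fixed $K\ge3$, with expectations evaluated at $(t,H_t)$,
\[
\Big|\frac{\rm d}{{\rm d}t}\E f-\E\cA f\Big|\lesssim
\sum_{j=3}^{K-1}\E\sum_{a\le b}s_{ab}^{j/2}|\partial_{ab}^jf|
+\sum_{a\le b}s_{ab}^{K/2}\sup_h|\partial_{ab}^Kf(t,h)| .
\]
\end{lemma}

\begin{proof}
The law of each entry of $H_t$ is affine in $t$. Hence $\frac{\rm d}{{\rm d}t}\E f-\E\partial_tf$ is the sum over $a\le b$ of $\E g(H_{ab})-g(0)$, where $g(\xi)$ is the expectation of $f$ with the $(a,b)$ and $(b,a)$ entries frozen at $\xi$. Define formal power series
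\[
w(\omega):=\sum_{j\ge2}\frac{\E H_{ab}^j}{j!}\,\omega^j,\qquad
\frac{w(\omega)}{1+tw(\omega)}=:\sum_{j\ge2}c_j\omega^j .
\]
Then $c_2=s_{ab}/2$ and $|c_j|\lesssim s_{ab}^{j/2}$. For a polynomial $\tilde g$ we have $\E\tilde g(H_{ab})-\tilde g(0)=[w(\partial)\tilde g](0)$ and $\E\tilde g((H_t)_{ab})=[(1+tw(\partial))\tilde g](0)$. So if $\deg\tilde g<K$,
\[
\E\tilde g(H_{ab})-\tilde g(0)=\sum_{j=2}^{K-1}c_j\,\E\tilde g^{(j)}((H_t)_{ab}).
\]
Take for $\tilde g$ the Taylor polynomial of $g$ at $0$ of degree $K-1$. Since $|(g-\tilde g)^{(j)}(\xi)|\le\|g^{(K)}\|_\infty|\xi|^{K-j}$, the same identity holds for $g$ with an error ${\rm O}(s_{ab}^{K/2}\|g^{(K)}\|_\infty)$. Finally, $\E g^{(j)}((H_t)_{ab})=\E\partial_{ab}^jf$.
\end{proof}

\subsection{The a priori estimates}

The rest of this section is deterministic. We may assume that $\tau\le\delta/3$, and we set
\[
q:=N^{\tau/7},\qquad\Psi:=q^3\Phi,\qquad\ell:=\min\{u^{-1},W\Phi\},\qquad\rho:=\ell/W .
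\]
Call $t$ \emph{early} if $u^{-1}\le W\Phi$, and \emph{late} otherwise. Thus $\dot\ell/\ell=\ell$ at early times and $\dot\ell=0$ at late times. Two more parameters let us treat both regimes at once:
\[
(\Gamma,k):=(\ell,\rho)\quad\text{at early times},\qquad(\Gamma,k):=(N\Psi^2,\Psi)\quad\text{at late times}.
\]
They will bound the row sums of $\cL$ and the norms of normalized blocks of $G$, respectively. From \eqref{hyp} and $W\le N$ we get
\begin{equation}\label{par}
W^{-1/2}\le\Phi\le q^{-18}\frac WN,\qquad W^{-1}\le\rho\le\Phi,\qquad
1\le\frac k\rho\le q^3,\qquad\Big(\frac k\rho\Big)^4\Gamma\le\ell .
\end{equation}

\begin{definition}[Observables]\label{def:Y}
Let $r_x:=\sum_as_{xa}(G_{aa}-M_a)$ and $\cE:=T-\Theta$. The observables are the following four families of functions of $(t,h)$, with $x,y\in\Z_N$:
\begin{equation}\label{obs}
\frac{r_x}{q\rho},\qquad\frac{(\cE S)_{xy}}{q^3\rho^2},\qquad
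\frac{\cE_{xy}}{q^5\rho\Phi},\qquad\frac{(G-M)_{xy}}{q^5\Phi}.
\end{equation}
The first two families are called averaged, and the last two entrywise. A point $(t,h)$ is admissible if $|Y(t,h)|\le q$ for every observable $Y$.
\end{definition}

Let $P_x$ be the diagonal matrix with entries $(s_{xa}^{1/2})_a$, and let $\bfe_a$ be the standard basis vectors. Then
\[
\|P_x\|^2\lesssim W^{-1},\qquad T_{xy}=\|P_xG\bfe_y\|^2=\|P_xG^*\bfe_y\|^2,\qquad(TS)_{xy}=\|P_xGP_y\|_{\rm HS}^2 .
\]

\begin{lemma}\label{lem:apriori}
At an admissible point, for all $x,y$,
\begin{gather}
\|G\|_{\max}\lesssim1,\qquad W^{-1}\lesssim\|T\|_{\max}\lesssim\min\{\rho,\Psi^2\},\label{a1}\\
\tnorm T\le\tnorm\cL\lesssim\Gamma,\qquad\max\{\tnorm\cL,\tnorm\Theta\}\le\dot\ell/\ell+{\rm o}(\ell),\label{a2}\\
\|P_xGP_y\|\lesssim k,\qquad\|G^*P_x^2G\bfe_y\|^2\lesssim k^2\Gamma,\label{a3}\\
\|T\|_{\max}^{1/2}\sum_aT_{xa}^{1/2}\lesssim\Gamma\log N .\label{a4}
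\end{gather}
\end{lemma}

\begin{proof}
We have $\|G-M\|_{\max}\le q^6\Phi={\rm o}(1)$. Hence $\|G\|_{\max}\lesssim1$ and $T_{xx}\ge s_{xx}|G_{xx}|^2\gtrsim W^{-1}$. Lemma \ref{lem:Theta} gives
\begin{equation}\label{Tmax}
\|T\|_{\max}\le\|\Theta\|_{\max}+q^6\rho\Phi\lesssim\Psi^2 .
\end{equation}
The remaining bound in \eqref{a1} will follow from \eqref{a2}, because $\|T\|_{\max}\lesssim\tnorm\cL/W$ and $\Gamma\le\ell$.

Let $t$ be late. The column sums of $S$ are at least $1/2$, so $\sum_a\cL_{ay}\le2\sum_xT_{xy}\lesssim\Gamma$. Also $\tnorm\Theta\lesssim N\Phi^2\le\Gamma$. Since $\Gamma\le q^{-12}\ell$, this proves \eqref{a2}. Bounding operator norms by Hilbert--Schmidt norms, we get $\|P_xGP_y\|^2\lesssim\Psi^2$ and $\|P_xG\|^2T_{xy}\lesssim\Gamma\Psi^2$, which gives \eqref{a3}. The left side of \eqref{a4} is at most $N\|T\|_{\max}\lesssim\Gamma$.

Let $t$ be early. Now \eqref{a2} follows from \eqref{ward} and Lemma \ref{lem:Theta}. From $\|G\|\lesssim\ell$ we get $\|P_xGP_y\|\lesssim\rho$ and $\|P_xG\|^2T_{xy}\lesssim(\ell^2/W)\rho=\rho^2\ell$, which gives \eqref{a3}. By Cauchy--Schwarz, admissibility and Lemma \ref{lem:Theta},
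\[
\sum_aT_{xa}^{1/2}\le2\sum_{y,a}T_{xa}^{1/2}s_{ay}\le2\sum_y(TS)_{xy}^{1/2}\lesssim\sqrt{R\ell}\,\log N+Nq^2\rho .
\]
Since $q^6\rho\Phi\le\ell/N$, the first inequality in \eqref{Tmax} also gives $\|T\|_{\max}\lesssim\ell/R$. We use this bound against the first term and $\|T\|_{\max}\lesssim\Psi^2$ against the second. The left side of \eqref{a4} is then $\lesssim\ell\log N+q^5(N\Phi/W)\ell\lesssim\ell\log N$.
\end{proof}

\subsection{The derivative estimates}

Throughout this subsection $(t,h)$ is admissible. Each observable has the form $Y=(X-X_0(t))/\theta$, where $\theta$ is its denominator in \eqref{obs}, $X_0$ does not depend on $h$, and $X$ contains $n\in\{1,2\}$ resolvents. With $B:=G^*P_x^2G$ and $\Pi$ as in the table below,
\[
X=\Tr\Pi G,\quad J:=G\Pi G\quad(n=1);\qquad
X=\Tr\Pi B,\quad J:=G\Pi B,\quad B':=G\Pi G^*\quad(n=2).
\]
The table also defines a number $\lambda$ and two vectors $\alpha,\beta$, which serve to bound the gradient matrix $J$.
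\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
X&\theta&n&\Pi&\lambda&\alpha_a&\beta_b\\\hline
\sum_as_{xa}G_{aa}&q\rho&1&P_x^2&k&T_{xa}^{1/2}&T_{xb}^{1/2}\\
(TS)_{xy}&q^3\rho^2&2&P_y^2&k&T_{ya}^{1/2}&k\,T_{xb}^{1/2}\\
T_{xy}&q^5\rho\Phi&2&\bfe_y\bfe_y^\top&\Psi&|G_{ay}|&|B_{yb}|\\
G_{xy}&q^5\Phi&1&\bfe_y\bfe_x^\top&\Psi&|G_{ay}|&|G_{xb}|
\end{array}
\]
In all four cases,
\begin{equation}\label{J}
|J_{ab}|\lesssim\alpha_a\beta_b,\qquad\sum_as_{ab}|J_{ab}|^2\lesssim\lambda^2\beta_b^2,\qquad
\|\alpha\|_2^2\lesssim\Gamma,\qquad\|\beta\|_2^2\lesssim k^{2n-2}\Gamma .
\end{equation}
The last two bounds follow from \eqref{a2} and \eqref{a3}. In the entrywise cases $|J_{ab}|=\alpha_a\beta_b$ and $\sum_as_{ab}\alpha_a^2=T_{by}\lesssim\Psi^2$. In the averaged cases, write $J=(GP_x)(P_xG)$ or $J=(GP_y)(P_yG^*P_x)(P_xG)$, note that $\sum_as_{ab}|J_{ab}|^2=\|P_bJ\bfe_b\|^2$, and use \eqref{a3}. For $n=2$ the same reasoning applies to the Hermitian matrices $B$ and $B'$:
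\begin{equation}\label{B}
|B_{ab}|\lesssim\rho,\qquad\sum_as_{ab}|B_{ab}|^2\lesssim k^2T_{xb},\qquad
|B'_{ab}|\le\alpha_a\alpha_b,\qquad\sum_as_{ab}|B'_{ab}|^2\lesssim\lambda^2\alpha_b^2 .
\end{equation}
We shall also use the consequence of Cauchy--Schwarz
\begin{equation}\label{off}
\sum_as_{ab}|G_{ab}|\le\|T\|_{\max}^{1/2}.
\end{equation}
Errors will be measured by $\sigma:=k^{n-1}\lambda$. The table gives $\sigma/\theta\le q^{-1}(k/\rho)^2$, so by \eqref{par},
\begin{equation}\label{small}
\sigma^2\Gamma={\rm o}(\theta^2\ell),\qquad\sigma\Gamma\log N={\rm o}(\theta\ell).
\end{equation}

\begin{lemma}[Fluctuation estimate]\label{lem:fluct}
At an admissible point, every observable $Y$ satisfies, for fixed $j\ge1$,
\[
s_{ab}^{j/2}|\partial_{ab}^jY|\lesssim q^{-j},\qquad
\sum_{a\le b}s_{ab}^j|\partial_{ab}^jY|^2={\rm o}(\ell),\qquad\text{and, if $j\ge3$,}\quad
\sum_{a\le b}s_{ab}^{j/2}|\partial_{ab}^jY|={\rm o}(\ell).
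\]
\end{lemma}

\begin{proof}
We have $\partial_{ab}G=-G\Delta G$, where $\Delta\equiv\Delta_{ab}:=(\bfe_a\bfe_b^\top+\bfe_b\bfe_a^\top)/(1+\delta_{ab})$. Hence $\partial_{ab}^jX$ is a linear combination, with bounded coefficients, of the traces
\begin{equation}\label{traces}
\Tr J\Delta(G\Delta)^{j-1},\qquad
\Tr B'\Delta(G^*\Delta)^{i-1}B\Delta(G\Delta)^{j-i-1}\quad(n=2,\ 1\le i<j),
\end{equation}
and their complex conjugates. By \eqref{J} and \eqref{B},
\[
|\partial_{ab}^jX|\lesssim(\alpha_a+\alpha_b)(\beta_a+\beta_b)+\one_{n=2}\,\rho\,(\alpha_a+\alpha_b)^2 .
\]
Using Cauchy--Schwarz for the sum and \eqref{a1} for the maximum, we obtain
\begin{equation}\label{der}
\sum_{a,b}s_{ab}|\partial_{ab}^jX|\lesssim k^{n-1}\Gamma,\qquad
\max_{a,b}|\partial_{ab}^jX|\lesssim
\begin{cases}k^{n-1}\rho&\text{(averaged)},\\ \rho^{n-1}&\text{(entrywise)}.\end{cases}
\end{equation}

By \eqref{par}, the second bound gives $|\partial_{ab}^jY|\lesssim1+(q^5\Phi)^{-1}\lesssim W^{1/2}/q$. Since $s_{ab}^{1/2}\lesssim W^{-1/2}\le q^{-1}$, the first claim follows.

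For the second claim it suffices, by \eqref{small}, to show that $\sum s_{ab}^j|\partial_{ab}^jX|^2\lesssim\sigma^2\Gamma$. If $j=1$, this follows from $|\partial_{ab}X|\lesssim|J_{ab}|+|J_{ba}|$ and \eqref{J}. If $j\ge2$, it follows from \eqref{der}, because $W^{-1}\max|\partial_{ab}^jX|\lesssim k^{n-1}\lambda^2$.

For the third claim it suffices to show that $\sum s_{ab}^{j/2}|\partial_{ab}^jX|\lesssim\sigma\Gamma\log N$. This follows from \eqref{der} whenever $W^{1-j/2}\le\lambda$, which leaves only the averaged cases with $j=3$. If $a\ne b$, then $\Delta$ exchanges $\bfe_a$ and $\bfe_b$. As three is odd, every monomial in \eqref{traces} then contains an entry with indices $(a,b)$ or $(b,a)$. This is trivially true for $a=b$ as well. Therefore, with $y:=x$ if $n=1$,
\[
|\partial_{ab}^3X|\lesssim|J_{ab}|+|J_{ba}|+\one_{n=2}\,k\,(|B_{ab}|+|B'_{ab}|)
+k^{n-1}(T_{xa}+T_{xb}+T_{ya}+T_{yb})|G_{ab}| .
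\]
By Cauchy--Schwarz and \eqref{J}--\eqref{off},
\[
\sum_{a,b}s_{ab}^{3/2}|\partial_{ab}^3X|\lesssim
k^nW^{-1/2}\sum_b\big(T_{xb}^{1/2}+T_{yb}^{1/2}\big)+k^{n-1}\Gamma\,W^{-1/2}\|T\|_{\max}^{1/2}.
\]
This is $\lesssim k^n\Gamma\log N=\sigma\Gamma\log N$, by \eqref{a4} and $W^{-1}\lesssim\|T\|_{\max}\lesssim k$.
\end{proof}

\begin{lemma}[Drift estimate]\label{lem:drift}
Fix an integer $p\ge1$. At an admissible point, with sums over all observables,
\[
\sum_Y|Y|^{2p-2}\re\big(\overline Y\cA Y\big)\le{\rm o}(\ell)\sum_Y\big(1+|Y|^{2p}\big).
\]
\end{lemma}

\begin{proof}
For any matrix $A$, the matrix $\sum_{a\le b}s_{ab}\Delta_{ab}A\Delta_{ab}$ has $(a,a)$ entry $\sum_bs_{ab}A_{bb}$ and, for $a\ne b$, $(a,b)$ entry $s_{ab}A_{ba}$. Since $\partial_tG=-G\diag(SM)G$, it follows that
\[
\cA G=GVG,\qquad V_{ab}:=\delta_{ab}r_a+\one_{a\ne b}\,s_{ab}G_{ab}.
\]
Thus $\cA X=\Tr JV$ for $n=1$. For $n=2$ the product rule gives
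\begin{equation}\label{AX}
\cA X=2\re\Tr JV+\sum_{a,b}B'_{aa}s_{ab}B_{bb}+\sum_{a\ne b}s_{ab}B'_{ab}B_{ab}.
\end{equation}
The middle term equals $(T^2)_{xy}$ if $X=T_{xy}$, and $(T^2S)_{xy}$ if $X=(TS)_{xy}$.

We first bound the off-diagonal terms. The last term in \eqref{AX} is ${\rm O}(k\lambda\Gamma)={\rm O}(\sigma\Gamma)$, by Cauchy--Schwarz and \eqref{B}. The off-diagonal part of $V$ contributes at most $\sum_{a,b}s_{ab}|J_{ab}||G_{ab}|$ to $\Tr JV$. In the entrywise cases this is $\lesssim\Psi\|\alpha\|_2\|\beta\|_2\lesssim\sigma\Gamma$, by \eqref{off} and Schur's test. In the averaged cases, Cauchy--Schwarz in $a$, \eqref{J} and \eqref{a4} bound it by
\[
Ck^n\sum_bT_{xb}^{1/2}T_{bb}^{1/2}\lesssim\sigma\Gamma\log N .
\]
All of these terms are ${\rm o}(\theta\ell)$ by \eqref{small}.

The diagonal part of $V$ contributes $\sum_aJ_{aa}r_a$. For the first family we use $|J_{aa}|\le T_{xa}$. For the other three, admissibility, \eqref{J} and \eqref{par} give
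\[
\sum_a|J_{aa}r_a|\lesssim q^2\rho\,k^{n-1}\Gamma\le q^2\rho^n\ell\le\theta\ell/q .
\]
Finally, $T^2-\dot\Theta=\Theta\cE+\cE T=\Theta\cE+(\cE S)\cL$. For the third family the last product is an error term, since $\|(\cE S)\cL\|_{\max}\lesssim q^4\rho^2\ell\le\theta\ell/q$. We have shown that, entry by entry, and with the $\theta$ of each family,
\begin{align*}
|\cA r|&\le T|r|+{\rm o}(\theta\ell),&\cA(\cE S)&=\Theta(\cE S)+(\cE S)\cL S+{\rm o}(\theta\ell),\\
\cA\cE&=\Theta\cE+{\rm o}(\theta\ell),&\cA(G-M)&={\rm o}(\theta\ell).
\end{align*}

The four right sides contain $\nu=1,2,1,0$ linear terms, respectively. In each case $\theta$ is proportional to $\ell^\nu$ with the same $\nu$, so $\dot\theta/\theta=\nu\dot\ell/\ell$. By \eqref{a2}, each linear term has norm at most $\dot\ell/\ell+{\rm o}(\ell)$ for the entrywise norm $\|\cdot\|_{2p}$. So if $\mathbf Y$ is one of the families, H\"older's inequality gives
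\[
\sum_{Y\in\mathbf Y}|Y|^{2p-2}\re\big(\overline Y\cA Y\big)\le
\Big[\nu\Big(\frac{\dot\ell}\ell+{\rm o}(\ell)\Big)-\frac{\dot\theta}\theta\Big]\|\mathbf Y\|_{2p}^{2p}
+{\rm o}(\ell)\sum_{Y\in\mathbf Y}|Y|^{2p-1}.
\]
The bracket is ${\rm o}(\ell)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Fix an integer $p$ such that $\Lambda:=q^{2p}\ge N^{D+4}$, and then an integer $K\ge3$ such that $q^K\ge N^3\Lambda$. Choose a smooth nondecreasing function $\varphi$ with $\varphi(s)=s$ for $s\le1/2$ and $\varphi(s)=1$ for $s\ge1$. We apply Lemma \ref{lem:ito} to
\[
f:=\Lambda\,\varphi(F/\Lambda),\qquad F:=\sum_Y\big(1+|Y|^{2p}\big).
\]
By \eqref{ward}, this is allowed on compact intervals of early times and of late times, and $f$ is continuous at the time where the two regimes meet.

\medskip\noindent{\bf Step 1: The cutoff.}
Where $F\ge\Lambda$, all derivatives of $f$ vanish. Where $F<\Lambda$, the point $(t,h)$ is admissible and $F\le2f$. Write $f=\Xi(\mathbf y)$, where $\mathbf y=(y_i)$ lists the real and imaginary parts of the observables. For fixed $l\ge1$,
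\begin{equation}\label{Xi}
\sum_{i_1,\dots,i_l}|\partial_{i_1}\cdots\partial_{i_l}\Xi|\lesssim f\,\one_{F<\Lambda}.
\end{equation}
Indeed, each summand $1+|Y|^{2p}$ depends on two coordinates and dominates its own derivatives up to a constant, so $\sum|\partial_{i_1}\cdots\partial_{i_l}F|\lesssim F$. The chain rule then bounds the left side of \eqref{Xi} by $C\sum_{j=1}^l\Lambda^{1-j}F^j\one_{F<\Lambda}$.

\medskip\noindent{\bf Step 2: The differential inequality.}
By the chain rule, $s_{ab}^{j/2}\partial_{ab}^jf$ is a linear combination, with coefficients depending only on $j$, of the expressions
\[
\sum_{i_1,\dots,i_l}(\partial_{i_1}\cdots\partial_{i_l}\Xi)\prod_{\mu=1}^ls_{ab}^{j_\mu/2}\partial_{ab}^{j_\mu}y_{i_\mu},
\qquad j_1+\dots+j_l=j,\quad j_\mu\ge1 .
\]
We estimate them by \eqref{Xi} and Lemma \ref{lem:fluct}. Each is ${\rm O}(q^{-j}f)$. If $l\ge2$, the sum of the absolute values over $a\le b$ is ${\rm o}(\ell)f$: apply Cauchy--Schwarz to two of the factors and bound the others by a constant. The same holds if $l=1$ and $j\ge3$, by the last claim of Lemma \ref{lem:fluct}. The terms with $l=1$ and $j=2$, together with $\partial_tf$, contribute
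\[
2p\,\varphi'(F/\Lambda)\sum_Y|Y|^{2p-2}\re\big(\overline Y\cA Y\big)
\]
to $\cA f$. This is at most ${\rm o}(\ell)f$, by Lemma \ref{lem:drift} and $\varphi'\ge0$. Hence, for \emph{every} real symmetric $h$,
\[
\cA f\le{\rm o}(\ell)f,\qquad
\sum_{a\le b}s_{ab}^{j/2}|\partial_{ab}^jf|\le{\rm o}(\ell)f\quad(3\le j<K),\qquad
s_{ab}^{K/2}|\partial_{ab}^Kf|\lesssim q^{-K}\Lambda\le N^{-3}.
\]
Since $f\ge1$ and $\ell\ge1$, Lemma \ref{lem:ito} gives
\[
\frac{\rm d}{{\rm d}t}\E f(t,H_t)\le\ell\,\E f(t,H_t).
\]
All observables vanish at $(0,H_0)=(0,0)$, so $f(0,H_0)\le4N^2$. Also $\int_0^1\ell\,{\rm d}t=1+\log(W\Phi)\le1+\log N$. Gronwall's inequality yields $\E f(t,H_t)\lesssim N^3$. Since $f=\Lambda$ at points that are not admissible, we conclude that, uniformly in $t<1$,
\begin{equation}\label{adm}
\P\big((t,H_t)\text{ is not admissible}\big)\lesssim N^3/\Lambda\le N^{-D-1}.
\end{equation}

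\medskip\noindent{\bf Step 3: The endpoint.}
Take $t=1-N^{-D-4}$, so that $\P(H_t\ne H)\le N^{-D-2}$. By \eqref{adm}, with probability at least $1-N^{-D}$ we have $\|G(t,H)-M\|_{\max}\le q^6\Phi$, and in particular $\|G(t,H)\|\lesssim N$. Since $\|Z_t-Z\|\lesssim N^{-4}$, a Neumann series shows that on this event $H-Z$ is invertible and $\|(H-Z)^{-1}-G(t,H)\|\lesssim N^{-2}\le\Phi$. As $q^7=N^\tau$, this proves \eqref{law}.\qed

\section{Properties of $M$ and $\Theta$}\label{sec:M}

It remains to prove the two deterministic lemmas.

\subsection{Proof of Lemma \ref{lem:M}}

We first show that
\begin{equation}\label{stab}
\tnorm{(1-m^2S)^{-1}}\lesssim1 .
\end{equation}
As in \cite[Lemma 4.2]{II}, we shift the operator and square it. Put $U:=(1+m^2S)/2$, so that $4U^2=1+m^2(2S+m^2S^2)$. We have $|m|=1$ and $|1+m^2|=|e|\le2-\kappa$, and hence
\[
|\xi+m^2\xi'|\le\xi+\xi'-\kappa\min\{\xi,\xi'\}\qquad(\xi,\xi'\ge0).
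\]
Both $s_{ab}$ and $(S^2)_{ab}$ are $\gtrsim W^{-1}$ when $|a-b|\le W$. Summing along a row, we find $\tnorm{U^2}\le1-c$ for a constant $c>0$. Now \eqref{stab} follows from $(1-m^2S)^{-1}=\frac12(1+U)\sum_{j\ge0}U^{2j}$.

Write $M_a=m+w_a$. Since $m^{-1}=-e-m$, equation \eqref{dyson} is equivalent to
\[
[(1-m^2S)w]_a=m^2\Big(Z_a-e+m\sum_bs_{ab}-m\Big)+\frac{w_a^2}{m+w_a}.
\]
The first term on the right is ${\rm O}(N^{-\delta})$. By \eqref{stab}, this is the fixed point equation of a contraction of the ball $\|w\|_\infty\le c$, if the constant $c$ is small enough. The unique fixed point satisfies $\|w\|_\infty\le CN^{-\delta}+\frac12\|w\|_\infty$.\qed

\subsection{Proof of Lemma \ref{lem:Theta}}

Let $Q_t:=|M|^{-2}-tS$ and $v:=\im M$, so that $v_a=(1+{\rm o}(1))\im m$. As usual for equations of this type (see \cite{AEK}), we take the imaginary part of \eqref{dyson}. This gives
\begin{equation}\label{ground}
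Q_tv=\gamma,\qquad\gamma:=\im Z+uSv .
\end{equation}
Consequently, for a real vector $\phi$ and the entrywise product $v\phi$,
\begin{equation}\label{form}
\mathcal D(\phi):=\langle v\phi,Q_t\,v\phi\rangle
=\frac t2\sum_{a,b}s_{ab}v_av_b(\phi_a-\phi_b)^2+\sum_a\gamma_av_a\phi_a^2 .
\end{equation}
In particular $Q_1$ is positive semidefinite. The symmetric matrix $A:=|M|S|M|$ has nonnegative entries, so this forces $\|A\|\le1$. For $t<1$, the inverse $Q_t^{-1}=\sum_{j\ge0}t^j|M|A^j|M|$ therefore exists, is positive definite, and has nonnegative entries. The identity $Q_t^{-1}\gamma=v$ now gives
\[
\tnorm\Theta\le\tnorm{Q_t^{-1}}\le\frac{\max_av_a}{\min_a\gamma_a}\le\frac{1+{\rm o}(1)}u .
\]

We turn to the second bound. Note that $W^{-1}\le\min\{\Phi^2,(Ru)^{-1}\}$, that $\Theta=(S+tSQ_t^{-1}S)|M|^2$, and that $SQ_t^{-1}S$ is positive semidefinite. So it suffices to bound the diagonal entries
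\[
(SQ_t^{-1}S)_{xx}=\sup_{\phi\ne0}\frac{(S(v\phi))_x^2}{\mathcal D(\phi)} .
\]
For $t\le1/2$ we have $\|Q_t^{-1}\|\lesssim1$, and these entries are ${\rm O}(W^{-1})$. Let $t\ge1/2$. Cut $\Z_N$ into consecutive arcs $I_j$ of lengths between $W/8$ and $W/2$, one of which lies in $\blk$. Let $\bar\phi_j$ be the root mean square of $\phi$ on $I_j$. A row of $S$ meets ${\rm O}(1)$ arcs, so $|(S(v\phi))_x|\lesssim\max_i\bar\phi_i$. By the triangle inequality in $L^2(I_j\times I_{j+1})$, the lower bound in \eqref{band}, and \eqref{form},
\[
\sum_j(\bar\phi_j-\bar\phi_{j+1})^2\lesssim\frac1{W^2}\sum_{|a-b|\le W}(\phi_a-\phi_b)^2\lesssim\frac{\mathcal D(\phi)}W .
\]
If $L\ge W$ and the arcs $I_i,I_j$ are within distance $L$, then Cauchy--Schwarz along the ${\rm O}(L/W)$ arcs between them gives
\[
\bar\phi_i^{\,2}\lesssim\bar\phi_j^{\,2}+\frac L{W^2}\,\mathcal D(\phi).
\]
We use this twice. First take $L=N$ and $I_j\subset\blk$. Since $\gamma\ge\eta$ on this arc, $\bar\phi_j^{\,2}\lesssim\mathcal D(\phi)/(W\eta)$, and hence $\bar\phi_i^{\,2}\lesssim\Phi^2\mathcal D(\phi)$. Next take $L=R$. The arcs within distance $R$ of $I_i$ cover at least $R$ sites, and $\gamma\gtrsim u$ everywhere. So one of them has $\bar\phi_j^{\,2}\le\|\phi\|_2^2/R\lesssim\mathcal D(\phi)/(Ru)$. Since $R/W^2\le(Ru)^{-1}$, we get $\bar\phi_i^{\,2}\lesssim\mathcal D(\phi)/(Ru)$. This proves the second bound.

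For the third bound we use Carne's argument \cite{C}. Let $\xi_j$ be a simple random walk after $j$ steps, and let $\mathsf T_i$ be the Chebyshev polynomials. The identity $\cos^j\omega=\E\cos(\xi_j\omega)$ gives $A^j=\E\,\mathsf T_{|\xi_j|}(A)$. Here $\|\mathsf T_i(A)\|\le1$, and $\mathsf T_i(A)_{xy}=0$ for $i<d:=|x-y|/(C_sW)$. So $(A^j)_{xy}\le\P(|\xi_j|\ge d)\le2\exp(-d^2/2j)$. Since $\Theta S=|M|^{-1}\sum_{j\ge2}t^{j-2}A^j|M|^{-1}$ and $uj/2+d^2/(2j)\ge d\sqrt u$, we obtain
\[
(\Theta S)_{xy}\lesssim\sum_{j\ge2}\exp\Big(-uj-\frac{d^2}{2j}\Big)\lesssim\frac1u\exp(-d\sqrt u).
\]
The sites with $|x-y|>Wu^{-1/2}(\log N)^2$ thus contribute ${\rm o}(u^{-1/2})$ to $\sum_y(\Theta S)_{xy}^{1/2}$. There are ${\rm O}(R(\log N)^2)$ other sites. By Cauchy--Schwarz and $\tnorm{\Theta S}\lesssim u^{-1}$, they contribute ${\rm O}(\sqrt{R/u}\,\log N)$.\qed

\end{document}
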